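\documentclass[12pt]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ind}{\mathbf{1}}
\allowdisplaybreaks

\title[A lacunary sequence with small star-discrepancy]{A lacunary sequence with small star-discrepancy: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In 2014 Aistleitner and Fukuyama found a lacunary sequence $(n_k)_{k\geq1}$ for which the limsup in the law of the iterated logarithm (LIL) for the star-discrepancy of $(\{n_kx\})_{k\geq1}$ lies, on a set of positive measure, below the value $1/2$ of the independent case. They determined this limsup for almost all $x$, by means of a general LIL for lacunary sequences under Diophantine conditions. We give a short proof of their formula which needs no limit theorem for dependent variables, no Diophantine equations and no Fourier series. It rests on the independence of ternary digits and on two classical LILs for i.i.d.\ random variables.
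\end{abstract}

\maketitle

\section{Introduction and statement of results}

A sequence $(n_k)_{k\geq1}$ of positive integers is called \emph{lacunary} if $n_{k+1}/n_k\geq q>1$ for all $k$. The fractional parts $\{n_kx\}$, regarded as random variables on the unit interval with Lebesgue measure $\lambda$, then imitate independent, identically distributed (i.i.d.) random variables in many respects. How far the imitation goes depends on the arithmetic of the sequence; see~\cite{abt,kac49} for surveys.\\

One way of comparing the two is through the \emph{star-discrepancy}
$$
D_N^*(x_1,\dots,x_N)=\sup_{0\leq a\leq1}\left|\frac1N\sum_{k=1}^N\ind_{[0,a]}(x_k)-a\right|.
$$
Throughout the paper we write
$$
\phi(N)=\sqrt{2N\log\log N},\qquad \sigma(g)=\left\|g-\int_0^1g\right\|_{L^2(0,1)}.
$$
Let $X_1,X_2,\dots$ be i.i.d.\ and uniformly distributed on $[0,1)$. For each bounded measurable function $g$, the ordinary law of the iterated logarithm (LIL; see~\cite{hw}) gives
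\begin{equation}\label{lil}
\limsup_{N\to\infty}\frac{1}{\phi(N)}\left|\sum_{k=1}^N\left(g(X_k)-\int_0^1g\right)\right|=\sigma(g)\qquad\textup{a.s.},
\end{equation}
and the Chung--Smirnov LIL (see~\cite{chung} or~\cite[Chapter 13]{sw}) gives
\begin{equation}\label{cs}
\limsup_{N\to\infty}\frac{ND_N^*(X_1,\dots,X_N)}{\phi(N)}=\frac12\qquad\textup{a.s.}
\end{equation}

For a lacunary sequence the corresponding quantity is
$$
\Lambda^*(x)=\limsup_{N\to\infty}\frac{ND_N^*(\{n_1x\},\dots,\{n_Nx\})}{\phi(N)}.
$$
Philipp~\cite{phil} proved in 1975 that $1/(4\sqrt2)\leq\Lambda^*\leq C_q$ a.e. In 2008 Fukuyama~\cite{fuku1} obtained exact values for geometric progressions, and examples in which $\Lambda^*$ is not a.e.\ constant followed in~\cite{aist1,fuku2,fm}. The first example in which $\Lambda^*$ falls below the constant in~\eqref{cs} on a set of positive measure is due to Aistleitner and Fukuyama. This note is devoted to a new proof of their result.

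\begin{theorem}[{\cite[Theorem 1]{af}}]\label{th1}
Let $n_k=3^{k^2}$ for odd $k$, and $n_k=3^{(k-1)^2+1}-1$ for even $k$. Then, for almost every $x\in[0,1]$,
$$
\Lambda^*(x)=\begin{cases}
\sqrt{(2-y-3y^2)/6}&\text{if }0\leq y\leq1/6,\\
\sqrt{(25-24y)/72}&\text{if }1/6\leq y\leq3/8,\\
\sqrt{2/9}&\text{if }3/8\leq y\leq1/2,
\end{cases}
\qquad\text{where }y=\min\{x,1-x\}.
$$
Consequently $\Lambda^*<1/2$ almost everywhere on $(7/24,17/24)$.
\end{theorem}

The proof in~\cite{af} starts from a general theorem of Aistleitner~\cite{aist2}, which expresses $\Lambda^*$ through Fourier coefficients and the numbers of solutions of the equations $j_1n_k-j_2n_l=\nu$. These solutions are counted as in~\cite{aist1}, the resulting Fourier series is summed by the convolution theorem, and the argument ends with a maximization whose details are left to the reader.\\

We use instead the observation that the points come in pairs
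\begin{equation}\label{pairs}
\{n_{2m-1}x\}=U_m,\qquad\{n_{2m}x\}=\{3U_m-x\},\qquad\text{where }U_m=\big\{3^{(2m-1)^2}x\big\}.
\end{equation}
The leading ternary digits of the $U_m$ are disjoint blocks of digits of $x$, so the $U_m$ can be replaced by independent variables. This does not make the pairs independent, since all of them contain the shift $x$. However, the LIL for independent variables holds \emph{for all shifts at once}, outside a single null set. We may therefore treat $x$ as a constant, and it only remains to compute the variance of one pair.\\

The ingredients have precedents. Combining consecutive terms so as to expose a dependence on $x$ is the mechanism of the Erd\H os--Fortet example (see~\cite{kac49}). Approximation by functions of disjoint blocks of digits was used by Kac~\cite{kac46}; for the comparison of lacunary series with independent variables see also Hawkes~\cite{hawkes}. Lemma~\ref{lemmaiid} below could be deduced from Finkelstein's functional LIL~\cite{fink}. We derive it directly from~\eqref{lil} and~\eqref{cs}, by separating a finite grid from short intervals, as is done for lacunary sequences in~\cite{fuku1}.

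\section{Auxiliary results}

Three lemmas are needed; their proofs follow the three statements. Intervals may be open, closed, half-open, degenerate or empty. By the \emph{cells} of length $1/r$ we mean the intervals $[i/r,(i+1)/r)$, $0\leq i<r$. An interval \emph{cuts} a cell if it meets the cell without containing it. For given $r$, an interval cuts at most two cells.

\begin{lemma}\label{lemmadigits}
Let $x,\xi_1,\xi_2,\dots$ be independent and uniformly distributed on $[0,1)$. With $U_m$ as in~\eqref{pairs}, set $V_m=3^{-m}(\lfloor3^mU_m\rfloor+\xi_m)$. Then $V_1,V_2,\dots$ are i.i.d.\ and uniformly distributed on $[0,1)$, and
$$
\sup_I\left|\sum_{m=1}^M\big(\ind_I(U_m)-\ind_I(V_m)\big)\right|=\mathcal O(\log M)\qquad\textup{a.s.},
$$
where $I$ runs over all subintervals of $[0,1)$.
\end{lemma}

Let $\mathcal G$ be the class of all sums of five indicator functions of subintervals of $[0,1)$.

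\begin{lemma}\label{lemmaiid}
Let $V_1,V_2,\dots$ be i.i.d.\ and uniformly distributed on $[0,1)$, and write $S_M(g)=\sum_{m=1}^M\big(g(V_m)-\int_0^1g\big)$. Almost surely, the equality
\begin{equation}\label{unif}
\limsup_{M\to\infty}\ \sup_{g\in\mathcal F}\frac{|S_M(g)|}{\phi(M)}=\sup_{g\in\mathcal F}\sigma(g)
\end{equation}
holds simultaneously for all nonempty families $\mathcal F\subset\mathcal G$.
\end{lemma}

For $a,y\in[0,1]$ and $u\in[0,1)$, the number of points of the pair $u,\{3u-y\}$ in $[0,a]$ is
$$
g_{a,y}(u)=\ind_{[0,a]}(u)+\ind_{[0,a]}(\{3u-y\}).
$$
Both summands have integral $a$. The second is the indicator function of a union of three arcs modulo one, hence of at most four disjoint subintervals of $[0,1)$. Thus $g_{a,y}\in\mathcal G$. We write $t_+=\max\{t,0\}$.

\begin{lemma}\label{lemmavar}
The function $H(y)=\sup_{0\leq a\leq1}\sigma(g_{a,y})^2/2$ satisfies $H(y)=H(1-y)$, and
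$$
H(y)=\max\left\{\frac29,\ \frac{25-24y-(1-6y)_+^2}{72}\right\}\qquad\text{for }0\leq y\leq\frac12.
$$
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lemmadigits}]
The integer $\lfloor3^mU_m\rfloor$ is formed by the ternary digits of $x$ in the positions $(2m-1)^2+1,\dots,(2m-1)^2+m$. These blocks are disjoint. Hence the integers are independent, and the $m$-th is uniformly distributed on $\{0,\dots,3^m-1\}$. This gives the first assertion.

Put $p=\lceil4\log_3M\rceil$ and consider the cells of length $3^{-p}$. The probability that two of $V_1,\dots,V_M$ share a cell is at most $M^23^{-p}\leq M^{-2}$. By the Borel--Cantelli lemma, almost surely these points lie in distinct cells for all large $M$. For $m\geq p$ the points $U_m$ and $V_m$ lie in the same cell, so $\ind_I(U_m)=\ind_I(V_m)$ unless $I$ cuts that cell. Thus for large $M$ and every $I$, at most two terms with $p\leq m\leq M$ are nonzero, and the sum has absolute value at most $p+1$.
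\end{proof}

\begin{proof}[Proof of Lemma~\ref{lemmaiid}]
Fix a positive integer $r$ and consider the cells of length $1/r$. Let $R_M$ be the supremum of $|S_M(\ind_I)|$ over all intervals $I$ which lie in a single cell. We first show that
\begin{equation}\label{short}
\limsup_{M\to\infty}\frac{R_M}{\phi(M)}\leq\frac{2}{\sqrt r}\qquad\textup{a.s.}
\end{equation}
It suffices to treat one cell $J$. List the $V_m$ which fall into $J$ in their order of appearance, and rescale $J$ to $[0,1)$. This yields an i.i.d.\ uniform sequence $W_1,W_2,\dots$. Let $K=\#\{m\leq M:V_m\in J\}$. If an interval $I\subset J$ is rescaled to $I'$, then
$$
|S_M(\ind_I)|=\left|\sum_{j=1}^K\big(\ind_{I'}(W_j)-\lambda(I')\big)+\lambda(I')S_M(\ind_J)\right|\leq2KD_K^*(W_1,\dots,W_K)+|S_M(\ind_J)|.
$$
Almost surely $K/M\to1/r$, and so $\phi(K)/\phi(M)\to1/\sqrt r$. Applying~\eqref{cs} to the first term on the right and~\eqref{lil} to the second, where $\sigma(\ind_J)\leq1/\sqrt r$, we obtain~\eqref{short}.

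For each $g\in\mathcal G$ fix a representation by five intervals, and define $g^\circ$ by replacing each interval with the union of the cells it contains. Then $g-g^\circ$ is a sum of at most ten indicator functions of intervals, each lying in a single cell. Hence
$$
|S_M(g)-S_M(g^\circ)|\leq10R_M,\qquad|\sigma(g)-\sigma(g^\circ)|\leq\frac{10}{\sqrt r}.
$$
Only finitely many functions $g^\circ$ occur. So outside one null set $E_r$ we have~\eqref{short}, and we have~\eqref{lil} for all of these functions. Since a limsup commutes with a finite maximum, outside $E_r$ the equality~\eqref{unif} holds for $\{g^\circ:g\in\mathcal F\}$, whatever $\mathcal F$ is. For $\mathcal F$ itself the two sides of~\eqref{unif} therefore differ by at most $30/\sqrt r$. Letting $r\to\infty$, we get~\eqref{unif} outside the null set $\bigcup_rE_r$, which does not depend on $\mathcal F$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lemmavar}]
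Put $v(a,y)=\sigma(g_{a,y})^2/2$. For almost all $u$ we have $g_{1-a,1-y}(1-u)=2-g_{a,y}(u)$. Hence $v(a,y)=v(1-a,1-y)$, and $H(y)=H(1-y)$. Expanding the square and substituting $t=3u$ in the mixed term, we find
\begin{equation}\label{var}
v(a,y)=a-2a^2+\frac L3,\qquad\text{where }L=\lambda\Big([0,3a]\cap\big([y,y+a]+\Z\big)\Big).
\end{equation}
If $a\leq1/3$, then $L\leq a$, so that $v(a,y)\leq\frac29-2(a-\frac13)^2$, with equality at $a=1/3$. Thus for every $y$ the maximum over $a\in[0,1/3]$ is $2/9$. By symmetry, so is the maximum over $a\in[2/3,1]$.

Now let $1/3\leq a\leq2/3$ and $0\leq y\leq1/2$. Only the translates of $[y,y+a]$ by $-1$, $0$ and $1$ contribute to $L$, and they give
\begin{align*}
L&=(a+y-1)_++a+\min\{a,(3a-1-y)_+\}\\
&=\max\big\{a,\ 5a-2,\ \min\{2a,\,4a-1-y\}\big\}.
\end{align*}
Indeed, if $a+y\leq1$, then $5a-2\leq\min\{2a,4a-1-y\}$, so the entry $5a-2$ can be dropped and the two lines agree. If $a+y>1$, then $a>1/2$ and $0<3a-1-y<4a-2\leq a$, so both lines equal $5a-2$. Inserting this into~\eqref{var} gives
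$$
v(a,y)=\max\Big\{\tfrac29-2\big(a-\tfrac13\big)^2,\ \tfrac29-2\big(a-\tfrac23\big)^2,\ \min\{P(a),Q(a)\}\Big\},
$$
where
$$
P(a)=\frac{25}{72}-2\Big(a-\frac5{12}\Big)^2,\qquad Q(a)=\frac{25-24y}{72}-2\Big(a-\frac7{12}\Big)^2.
$$
The first two entries are at most $2/9$. The third equals $Q(a)$ for $a\leq c:=(1+y)/2$. For $a\geq c$ it equals $P(a)$, and there it decreases because $c>5/12$. Its maximum is therefore attained at $a=\min\{c,7/12\}\in[1/3,2/3]$, and equals
$$
Q\Big(\min\Big\{c,\frac7{12}\Big\}\Big)=\frac{25-24y-(1-6y)_+^2}{72}.
$$
The formula for $H$ follows.
\end{proof}

\section{Proof of the theorem}

\begin{proof}[Proof of Theorem~\ref{th1}]
Take $x$, $\xi_m$ and $V_m$ as in Lemma~\ref{lemmadigits}. By~\eqref{pairs}, and by that lemma applied to the five intervals which make up $g_{a,x}$, almost surely
\begin{align*}
2MD_{2M}^*(\{n_1x\},\dots,\{n_{2M}x\})&=\sup_{0\leq a\leq1}\left|\sum_{m=1}^M\big(g_{a,x}(U_m)-2a\big)\right|\\
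&=\sup_{0\leq a\leq1}|S_M(g_{a,x})|+\mathcal O(\log M).
\end{align*}
We apply Lemma~\ref{lemmaiid} to $\mathcal F=\{g_{a,x}:0\leq a\leq1\}$. This family is random and is not independent of the $V_m$, but that does no harm, because the lemma holds for all families simultaneously. Adding one point changes $ND_N^*$ by at most $1$, and $\phi(2M+1)\sim\phi(2M)\sim\sqrt2\,\phi(M)$. Hence almost surely
$$
\Lambda^*(x)=\frac1{\sqrt2}\sup_{0\leq a\leq1}\sigma(g_{a,x})=\sqrt{H(x)}.
$$
This equality does not involve the $\xi_m$, so it holds for Lebesgue-almost every $x$.

It remains to read off the values of $H(x)=H(y)$, $y=\min\{x,1-x\}$, from Lemma~\ref{lemmavar}. For $y\leq1/6$ the second entry of the maximum is $(2-y-3y^2)/6$, which exceeds $2/9$. For $y\geq1/6$ it is $(25-24y)/72$, which is at least $2/9$ exactly when $y\leq3/8$, and less than $1/4$ exactly when $y>7/24$. Both assertions of the theorem follow.
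\end{proof}

\end{document}
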